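\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ann}{Ann}

\numberwithin{equation}{section}

\begin{document}

\title[The local to global formula for multiarrangements]
{A short proof of the local to global formula for multiarrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Abe, Terao and Wakefield defined the characteristic polynomial of a
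multiarrangement from the Hilbert series of its derivation modules, and
proved that each coefficient is a sum of local contributions. We give a
short proof of their theorem over an arbitrary field. The derivation
modules form a complex whose homology is supported on the conormal spaces
of the flats, and the contribution of a flat is the multiplicity of the
complex along its conormal space. The same computation shows that the
characteristic polynomial is well defined. Beyond localization, the only
tool is Hilbert's syzygy theorem.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Fix a field $\K$ and an $\ell$-dimensional $\K$-vector space $V$. Choose a
basis $x_1,\dots,x_\ell$ of $V^*$ and put $S=\K[x_1,\dots,x_\ell]$. A
{\it multiarrangement} $(\A,m)$ consists of a finite, possibly empty, set
$\A$ of linear hyperplanes of $V$ and a function $m:\A\to\Z_{>0}$. Write
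$H=\ker\alpha_H$ with $\alpha_H\in V^*$. Let $\Der^p(S)$ be the module of
alternating maps $S^p\to S$ that are $\K$-derivations in every argument.
The {\it derivation modules} are $D^0(\A,m)=S$ and, for $p\geq 1$,
\begin{multline*}
D^p(\A,m)=\{\theta\in\Der^p(S)\mid
\theta(\alpha_H,f_2,\dots,f_p)\in\alpha_H^{m(H)}S\\
\text{whenever } H\in\A \text{ and } f_2,\dots,f_p\in S\}.
\end{multline*}
They are graded by the polynomial degree of the coefficients.

The module $D^1(\A,m)$ was introduced by Ziegler \cite{Z}. Extending work
of Solomon and Terao \cite{ST} on the case $m\equiv1$, Abe, Terao and
Wakefield \cite{ATW} considered the series
$$
\psi(\A,m;t,q)=\sum_{p=0}^{\ell}\Hilb(D^p(\A,m);q)\,(t(q-1)-1)^p,
$$
where $\Hilb$ denotes the Hilbert series. They showed that it is a
polynomial \cite[Theorem 2.5]{ATW}, and defined the {\it characteristic}
and {\it Poincar\'e polynomials}
\begin{equation}\label{defchi}
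\begin{aligned}
\chi((\A,m),t)&=(-1)^\ell\psi(\A,m;t,1),\\
\pi((\A,m),t)&=(-t)^\ell\chi((\A,m),-t^{-1}).
\end{aligned}
\end{equation}

Let $L=L(\A)$ be the set of {\it flats}, that is, of intersections of
hyperplanes of $\A$, including $V$. Write $r(X)=\ell-\dim X$, and let
$L(\A)_p$ be the set of flats with $r(X)=p$. For $X\in L$ denote by
$(\A_X,m_X)$ the multiarrangement formed by the hyperplanes of $\A$ that
contain $X$, with their given multiplicities. Let $C_p(X)$ be the
coefficient of $t^p$ in $\pi((\A_X,m_X),t)$. The main theorem of
\cite{ATW}, Theorem 3.3 there, is the {\it local to global formula}
$$
C_p(X)=\sum_{Y\in L(\A_X)_p}C_p(Y)\qquad (X\in L,\ 0\leq p\leq r(X)).
$$
It is the source of the non-freeness criterion of
\cite[Corollary 4.6]{ATW}.

The proof in \cite{ATW}, which is the only one we know for general $m$,
has three parts. Polynomiality is obtained over an algebraic closure, from
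non-degenerate forms of infinitely many degrees and Propositions (4.10),
(5.2) and (5.3) of \cite{ST}. A product formula for the modules $D^p$ then
bounds from below the powers of $t$ that can occur in a certain M\"obius
sum. Finally, the theorem on poles of local functors \cite[(6.10)]{ST}
bounds them from above, and M\"obius inversion gives the formula.

In this paper we replace the three parts by one computation. We adjoin
variables $y_1,\dots,y_\ell$ and contract the derivation modules with
$\sum y_i\,dx_i$. An explicit homotopy shows that the homology of the
resulting complex is supported on the conormal spaces $X\times X^\perp$ of
the flats. The Hilbert series of a module with such a support is easy to
control, and Theorem \ref{poly} shows at once that $\psi$ is a polynomial
and that
$$
\pi((\A,m),t)=\sum_{X\in L}c_X(\A,m)\,t^{r(X)},
$$
where $c_X(\A,m)$ is the alternating sum of the lengths of the homology
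modules at the generic point of $X\times X^\perp$. Hyperplanes that do not
contain $X$ do not affect this number, and the local to global formula
follows (Theorem \ref{main}). The proof uses no result of \cite{ATW} or
\cite{ST}. It needs no field extension, generic choice, product formula or
M\"obius function. As an application we recover the Solomon--Terao formula
(Corollary \ref{STformula}).

The ingredients have precedents. Our complex is the complex of \cite{ST}
and \cite{ATW}, with the differential of a non-degenerate form replaced by
a variable covector, and the vector fields in our homotopy are those of
\cite[Lemma 2.4]{ATW}. It is also a variant of Walther's Liouville complex
\cite{W}, in which $\sum y_i\,dx_i$ acts on logarithmic forms. Conormal
spaces of logarithmic strata appear already in Saito's paper \cite{S}. The
closest earlier argument is that of Denham, Garrousian and Schulze
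\cite{DGS}. They derive the Solomon--Terao formula for tame complex
arrangements with $m\equiv1$ from a bigraded Hilbert series, using a
complex of \cite{CDFV} whose parameters are weights on the hyperplanes.
Tameness provides the exactness they need, whereas we need only the
support of the homology. Lemma \ref{hilb} below is a form of the
additivity of multidegrees \cite[Chapter 8]{MS}, and we prove it directly.

\section{Preliminaries}

This section contains two lemmas, one on derivations and one on Hilbert
series.

For $v\in V$ put $\partial_v=\sum_i x_i(v)\,\partial/\partial x_i$. We
identify $\Der^p(S)$ with $S\otimes_\K\bigwedge^pV$, so that $v$
corresponds to $\partial_v$; this module is zero for $p<0$ and for
$p>\ell$. For $\alpha\in V^*$ let
$\iota_\alpha:\Der^p(S)\to\Der^{p-1}(S)$ be the contraction
$\theta\mapsto\theta(\alpha,-,\dots,-)$. It is $S$-linear, preserves
polynomial degree, and satisfies the usual rules
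\begin{equation}\label{rules}
\iota_\alpha^2=0,\qquad
\iota_\alpha\iota_\beta=-\iota_\beta\iota_\alpha,\qquad
\iota_\alpha(\partial_v\wedge\theta)+\partial_v\wedge\iota_\alpha\theta
=\alpha(v)\,\theta .
\end{equation}
In this notation, $\theta\in D^p(\A,m)$ if and only if
$\iota_{\alpha_H}\theta$ is divisible by $\alpha_H^{m(H)}$ for every
$H\in\A$. For $X\in L$ put
$$
g_X=\prod_{H\in\A\setminus\A_X}\alpha_H^{m(H)}.
$$

\begin{lemma}\label{der}
Let $\beta\in V^*$, $X\in L$ and $v\in X$. Then
\begin{enumerate}
\item $\iota_\beta D^p(\A,m)\subseteq D^{p-1}(\A,m)$,
\item $g_XD^p(\A_X,m_X)\subseteq D^p(\A,m)\subseteq D^p(\A_X,m_X)$,
\item $g_X\partial_v\wedge D^p(\A,m)\subseteq D^{p+1}(\A,m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because
$\iota_{\alpha_H}\iota_\beta\theta=-\iota_\beta\iota_{\alpha_H}\theta$,
and (2) is immediate from the definitions. If $H\in\A_X$, then
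$\alpha_H(v)=0$, so
$\iota_{\alpha_H}(\partial_v\wedge\theta)
=-\partial_v\wedge\iota_{\alpha_H}\theta$. Hence
$\partial_v\wedge D^p(\A,m)\subseteq D^{p+1}(\A_X,m_X)$, and (3) follows
from (2).
\end{proof}

Let $R=S[y_1,\dots,y_\ell]$, with $\deg x_i=(1,0)$ and $\deg y_i=(0,1)$.
By a {\it bigraded module} we mean a finitely generated
$\Z_{\geq0}^2$-graded module $M$, and we write
$\Hilb(M;q,u)=\sum_{a,b}(\dim_\K M_{a,b})\,q^au^b$. We use Hilbert's
syzygy theorem in the following form: a bigraded module over a polynomial
ring whose variables have degree $(1,0)$ or $(0,1)$ has a finite
resolution by free bigraded modules, with maps of degree $(0,0)$. In
particular $(1-q)^\ell(1-u)^\ell\Hilb(M;q,u)\in\Z[q,u]$ for a bigraded
$R$-module $M$. So we may define
$$
\Psi(M)=\bigl[(1-u)^\ell\Hilb(M;q,u)\bigr]_{u=1+t(1-q)}
\ \in\ \Z[t,q,(1-q)^{-1}],
$$
and $\Psi$ is additive on exact sequences.

For $v\in V$ put $y_v=\sum_ix_i(v)y_i$. For $X\in L$ let
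$X^\perp\subseteq V^*$ be the space of linear forms vanishing on $X$, and
let
$$
P_X=(\alpha,\ y_v\mid \alpha\in X^\perp,\ v\in X)\subseteq R.
$$
This is the ideal of the conormal space
$X\times X^\perp\subseteq V\times V^*$. It is prime, since $R/P_X$ is a
polynomial ring in $\dim X$ variables of degree $(1,0)$ and $r(X)$
variables of degree $(0,1)$. If $P_X\subseteq P_Y$, then comparing
elements of these two degrees gives $X^\perp\subseteq Y^\perp$ and
$X\subseteq Y$, so $X=Y$. We write $e_X(M)$ for the length of the
localization $M_{P_X}$ over $R_{P_X}$.

\begin{lemma}\label{hilb}
Let $M$ be a bigraded $R$-module annihilated by a product
$P_{X_1}\cdots P_{X_n}$, where $X_1,\dots,X_n\in L$ need not be distinct.
Then every $e_X(M)$ is finite, $\Psi(M)\in\Z[t,q]$, and
$$
\Psi(M)|_{q=1}=\sum_{X\in L}e_X(M)\,(-t)^{\dim X}.
$$
\end{lemma}

\begin{proof}
Since $\Psi$ is additive and localization is exact, the conclusions hold
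for $M$ if they hold for the factors of a finite filtration of $M$, or for
the terms of a finite resolution of $M$. Filtering $M$ by the submodules
$P_{X_1}\cdots P_{X_i}M$, we may assume that $M$ is annihilated by a
single $P_X$. Taking a finite free resolution over the polynomial ring
$R/P_X$, we may then assume that $M$ is $R/P_X$, with its generator in
some degree $(a,b)$. In this case $e_X(M)=1$, and $e_Y(M)=0$ for $Y\neq X$
because $P_X\not\subseteq P_Y$. Moreover
$$
(1-u)^\ell\Hilb(M;q,u)
=\frac{q^au^b(1-u)^\ell}{(1-q)^{\dim X}(1-u)^{r(X)}}
=q^au^b\left(\frac{1-u}{1-q}\right)^{\dim X}.
$$
Therefore $\Psi(M)=q^a(1+t(1-q))^b(-t)^{\dim X}$, a polynomial whose value
at $q=1$ is $(-t)^{\dim X}$.
\end{proof}

\section{Computation of $\pi((\A,m),t)$}

In this section we express $\psi(\A,m;t,q)$ through the homology of a
complex of $R$-modules and apply Lemma \ref{hilb}.

Let $D^p[y]=D^p(\A,m)\otimes_SR$ be the module of polynomials in
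$y_1,\dots,y_\ell$ with coefficients in $D^p(\A,m)$. It is a bigraded
$R$-module if we give an element of $D^p(\A,m)$ of polynomial degree $a$
the degree $(a,p)$. By Lemma \ref{der}(1) and (\ref{rules}), the
$R$-linear operator $\delta=\sum_iy_i\iota_{x_i}$ maps $D^p[y]$ to
$D^{p-1}[y]$ and satisfies $\delta^2=0$. It has degree $(0,0)$.

\begin{definition}
Let $\HH_p=\HH_p(\A,m)$ be the homology at $D^p[y]$ of the complex
\begin{equation}\label{complex}
0\longrightarrow D^\ell[y]\stackrel{\delta}{\longrightarrow}\cdots
\stackrel{\delta}{\longrightarrow}D^1[y]
\stackrel{\delta}{\longrightarrow}D^0[y]\longrightarrow0 .
\end{equation}
\end{definition}

\begin{lemma}\label{support}
Each $\HH_p$ is annihilated by a power of $\prod_{X\in L}P_X$.
\end{lemma}

\begin{proof}
Let $X\in L$ and $v\in X$. By Lemma \ref{der}(3), the operator
$s(\theta)=g_X\partial_v\wedge\theta$ maps $D^p[y]$ to $D^{p+1}[y]$ for
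every $p$. By (\ref{rules}), $\delta s+s\delta$ is multiplication by
$g_Xy_v$. Hence $g_Xy_v\in\Ann\HH_p$.

Now let $P$ be a prime ideal containing $\Ann\HH_p$, and let $X\in L$ be
the intersection of those $H\in\A$ for which $\alpha_H\in P$. These forms
$\alpha_H$ span $X^\perp$, so $X^\perp\subseteq P$. None of them is a
factor of $g_X$, so $g_X\notin P$. As $g_Xy_v\in P$, we get $y_v\in P$ for
all $v\in X$. Thus $P\supseteq P_X$. It follows that $\prod_{X\in L}P_X$
lies in the radical of $\Ann\HH_p$, which is enough because $R$ is
noetherian.
\end{proof}

By Lemmas \ref{hilb} and \ref{support}, each $X\in L$ has a well-defined
multiplicity
$$
c_X(\A,m)=\sum_{p=0}^\ell(-1)^pe_X(\HH_p(\A,m))\in\Z .
$$

\begin{theorem}\label{poly}
For every multiarrangement, $\psi(\A,m;t,q)\in\Z[t,q]$ and
$$
\pi((\A,m),t)=\sum_{X\in L}c_X(\A,m)\,t^{r(X)}.
$$
\end{theorem}

\begin{proof}
We have $(1-u)^\ell\Hilb(D^p[y];q,u)=u^p\Hilb(D^p(\A,m);q)$, and the
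substitution $u=1+t(1-q)$ turns $-u$ into $t(q-1)-1$. Hence, by additivity
of $\Psi$,
$$
\psi(\A,m;t,q)=\sum_{p=0}^\ell(-1)^p\Psi(D^p[y])
=\sum_{p=0}^\ell(-1)^p\Psi(\HH_p).
$$
By Lemmas \ref{hilb} and \ref{support}, the right-hand side lies in
$\Z[t,q]$ and
\begin{equation}\label{psi1}
\psi(\A,m;t,1)=\sum_{X\in L}c_X(\A,m)\,(-t)^{\dim X}.
\end{equation}
Finally, $\pi((\A,m),t)=t^\ell\psi(\A,m;-t^{-1},1)$ by (\ref{defchi}).
\end{proof}

\section{Local to global formula}

It remains to observe that the multiplicities are local.

\begin{lemma}\label{local}
For every $X\in L$ we have $c_X(\A,m)=c_X(\A_X,m_X)$.
\end{lemma}

\begin{proof}
The linear forms of $V^*$ that lie in the prime $P_X$ are those of
$X^\perp$, so $g_X\notin P_X$. By Lemma \ref{der}(2), the complex
(\ref{complex}) of $(\A,m)$ is a subcomplex of that of $(\A_X,m_X)$, and
$g_X$ annihilates the quotient. The two complexes therefore coincide after
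localization at $P_X$, and so do their homology modules.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.3]{ATW}}]\label{main}
Let $(\A,m)$ be a multiarrangement over any field. If $X\in L$ and
$0\leq p\leq r(X)$, then
$$
C_p(X)=\sum_{Y\in L(\A_X)_p}C_p(Y).
$$
\end{theorem}

\begin{proof}
For $Y\in L(\A_X)$ we have $(\A_X)_Y=\A_Y$. So Theorem \ref{poly} and
Lemma \ref{local}, both applied to $(\A_X,m_X)$, give
\begin{equation}\label{coeff}
C_p(X)=\sum_{Y\in L(\A_X)_p}c_Y(\A_Y,m_Y).
\end{equation}
If $r(Y)=p$, then $L(\A_Y)_p=\{Y\}$, and (\ref{coeff}) with $Y$ in place
of $X$ reads $C_p(Y)=c_Y(\A_Y,m_Y)$. Substituting this in (\ref{coeff})
proves the theorem.
\end{proof}

\begin{remark}
The proof also identifies the summands: $C_{r(Y)}(Y)=c_Y(\A,m)$ is the
Euler characteristic of the single complex (\ref{complex}), localized at
$P_Y$.
\end{remark}

\section{Applications and examples}

Nothing in this section is needed for Theorem \ref{main}. We first
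illustrate the multiplicities in a small case.

\begin{example}
Let $\ell=2$, and give $H_1=\ker x_1$ and $H_2=\ker x_2$ the
multiplicities $a$ and $b$. The complex (\ref{complex}) is the Koszul
complex of the regular sequence $x_1^ay_1,\ x_2^by_2$. Its only homology
is $\HH_0=R/(x_1^ay_1,x_2^by_2)$. The lengths of this module at
$$
P_V=(y_1,y_2),\quad P_{H_1}=(x_1,y_2),\quad
P_{H_2}=(x_2,y_1),\quad P_{\{0\}}=(x_1,x_2)
$$
are $1$, $a$, $b$ and $ab$. Thus $\pi((\A,m),t)=1+(a+b)t+abt^2$.
\end{example}

When $m\equiv1$ we omit $m$ from the notation. In this case the
multiplicities are determined by the M\"obius function, defined by
$\mu(V)=1$ and $\sum_{Y\in L(\A_X)}\mu(Y)=0$ for $X\neq V$. The one
additional ingredient is the classical argument with the Euler derivation
(see \cite{ST} and \cite[Chapter 4]{OT}), which we include.

\begin{corollary}[Solomon--Terao \cite{ST}]\label{STformula}
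If $m\equiv1$, then $c_X(\A)=(-1)^{r(X)}\mu(X)$ for all $X\in L$.
Consequently
$$
(-1)^\ell\psi(\A;t,1)=\sum_{X\in L}\mu(X)\,t^{\dim X}.
$$
\end{corollary}

\begin{proof}
The empty arrangement has $\psi=(1-q)^{-\ell}(t(q-1))^\ell=(-t)^\ell$, so
$c_V(\A)=1$ by (\ref{psi1}) and Lemma \ref{local}.

Suppose that $\A$ contains a hyperplane $H$, and let
$\theta_E=\sum_ix_i\,\partial/\partial x_i$. By (\ref{rules}),
$$
\iota_\alpha(\theta_E\wedge\theta)+\theta_E\wedge\iota_\alpha\theta
=\alpha\,\theta\qquad(\alpha\in V^*).
$$
Hence $\theta\mapsto\theta_E\wedge\theta$ maps $D^p(\A)$ to $D^{p+1}(\A)$.
It is a differential which raises polynomial degree by one. The operator
$\alpha_H^{-1}\iota_{\alpha_H}$ maps $D^p(\A)$ to $D^{p-1}(\A)$: the
condition at $H$ holds because $\iota_{\alpha_H}^2=0$, and the condition
at $H'\neq H$ holds by Lemma \ref{der}(1) because $\alpha_H$ and
$\alpha_{H'}$ are coprime. By the displayed identity this operator is a
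contracting homotopy. Therefore
$$
\psi(\A;q^{-1},q)=\sum_{p=0}^\ell\Hilb(D^p(\A);q)\,(-q^{-1})^p=0,
$$
and setting $q=1$ gives $\psi(\A;1,1)=0$.

Apply this to $\A_X$ for $X\neq V$. By Lemma \ref{local},
$c_Y(\A_X)=c_Y(\A_Y)=c_Y(\A)$ for $Y\in L(\A_X)$, so (\ref{psi1}) gives
$\sum_{Y\in L(\A_X)}(-1)^{r(Y)}c_Y(\A)=0$. This is the recursion that
defines $\mu$. The last assertion now follows from (\ref{psi1}).
\end{proof}

\end{document}
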